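\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Plabic Graphs, Walls and Higher Associahedra]
{Plabic Graphs, Walls and the Radius of Higher Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A square move in a plabic graph is viewed as the crossing of two walls,
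each attached to a diagonal of a convex polygon. It is deduced that:
(1) at least $k(k-1)^2/2$ square moves are needed to pass from any
$(k,2k)$-plabic graph to its opposite, which is the lower bound in a
conjecture of Farber; (2) for $2\le k\le n/2$, the flip graph of
$(k,n)$-plabic graphs and all the corresponding higher associahedra have
radius exactly $\binom k2(n-k-1)$. The upper bound in Farber's conjecture
is obtained up to a factor of $1.23$.
\end{abstract}

\maketitle

\section{Introduction}

It was conjectured by Miriam Farber~\cite[Conjecture 2.10]{GPW} that the
number of square moves needed to turn a $(k,2k)$-plabic graph $G$ into its
opposite $G^{\op}$ (see Subsection~\ref{s.basic} for definitions) is always
$k(k-1)^2/2$, and that this number is the diameter of the corresponding
higher associahedron. Balitskiy and Wellman~\cite[Section 6]{BW} showed
that this many moves are necessary for certain graphs $G$, which come from
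double wiring diagrams. The diameter of a general higher associahedron was
asked for by Galashin, Postnikov and Williams~\cite{GPW}.

\medskip

In this paper the lower bound in Farber's conjecture is proved for all $G$
(Corollary~\ref{c.lower}). The approach is taken from Adin and
Roichman~\cite{AR}. They identified the diagonals of a polygon with the
walls of an arrangement, and concluded that a geodesic between antipodal
triangle-free triangulations flips each diagonal once. Here a diagonal with
$\ell$ vertices on its smaller side carries $\ell$ walls, and we show that
every path between antipodes flips it at least $\ell$ times
(Theorem~\ref{t.diagonals}). Unlike those of~\cite{AR}, these walls need
not separate antipodes. The missing crossings are recovered by labeling the
sign changes between consecutive walls.

\medskip

As a consequence, the radius of every higher associahedron is determined
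(Theorem~\ref{t.radius}); for $n=2k$ it is Farber's number. We do not prove
the whole conjecture. Its upper bound is established for distinguished
pairs of antipodes (Corollary~\ref{c.exact}), and in general only up to a
factor of $1.23$ (Section~\ref{s.diameter}).

\section{Plabic Graphs}

This section collects the definitions and known results to be used.

\subsection{Basic Concepts}\label{s.basic}\ \\

Let $P$ be a convex $n$-gon, with vertices labeled by $[n]=\{1,\dots,n\}$
in cyclic order. An \emph{interval} is a set of cyclically consecutive
vertices. We write $Sab$ for $S\cup\{a,b\}$, and assume throughout that
$1\le k\le n-2$.

\begin{defn}
Two $k$-subsets $I,J\subseteq[n]$ are \emph{weakly separated} if no
diagonal with both ends in $I\setminus J$ crosses a diagonal with both ends
in $J\setminus I$. A \emph{$(k,n)$-plabic graph} is an inclusion-maximal
collection of pairwise weakly separated $k$-subsets of $[n]$. Its members
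are called \emph{faces}.
\end{defn}

By~\cite{OPS}, these collections are exactly the sets of face labels of
Postnikov's reduced plabic graphs~\cite{Pos} for the top cell of the
totally nonnegative Grassmannian. The planar graphs themselves will not be
needed. An interval of size $k$ is weakly separated from every $k$-set, so
it is a face of every $(k,n)$-plabic graph.

\begin{defn}
Let $a,b,c,d$ be distinct vertices in cyclic order, and let $S$ be a
$(k-2)$-set containing none of them. If $Sab$, $Sbc$, $Scd$, $Sda$ and
$Sac$ are faces of $G$, then the replacement of $Sac$ by $Sbd$ is a
\emph{square move}. We say that this move \emph{flips} both diagonals
$[a,c]$ and $[b,d]$.
\end{defn}

\begin{theorem}\label{t.OPS}\cite{OPS}
Every $(k,n)$-plabic graph has $k(n-k)+1$ faces. A square move turns it
into another $(k,n)$-plabic graph, and any two $(k,n)$-plabic graphs are
connected by square moves.
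\end{theorem}

The \emph{flip graph} $\Gamma_{k,n}$ has the $(k,n)$-plabic graphs as
vertices and the square moves as edges. Thus $\Gamma_{1,n}$ is a single
vertex, and $\Gamma_{2,n}$ is the flip graph of triangulations of $P$.
Complementation,
$$
G^{\op}:=\{[n]\setminus I:\ I\in G\},
$$
is an isomorphism from $\Gamma_{k,n}$ to $\Gamma_{n-k,n}$ $(k\ge2)$. For
$n=2k$ we call $G$ and $G^{\op}$ \emph{antipodes}.

\subsection{Higher Associahedra}\ \\

Given $h\in\bbr^n$, lift each vertex $i$ of $P$ to height $h_i$. The
vectors $h$ for which some four lifted points are coplanar form a
hyperplane arrangement in $\bbr^n$. For $h$ in a chamber of this
arrangement, let $G_k(h)$ consist of all $k$-sets $I$ such that some
non-vertical plane has the lifted points of $I$ strictly above it and all
the other lifted points strictly below it.

\begin{theorem}\cite{GPW}
Each $G_k(h)$ is a $(k,n)$-plabic graph. For $k\ge2$, the plabic graphs of
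this form and the square moves between them are the vertices and edges of a
convex polytope, the \emph{higher associahedron} $\widehat\Sigma_{P,k-1}$.
\end{theorem}

The plabic graphs $G_k(h)$ are called \emph{regular}. They induce a
subgraph of $\Gamma_{k,n}$, denoted $\Gamma_k(P)$, which may depend on the
shape of $P$. For $n=2k$, opposite chambers give antipodes:
$G_k(-h)=G_k(h)^{\op}$.

\section{Walls}

In this section $n=2k\ge4$, and a diagonal $[a,c]$ is fixed. Let $L$ and
$R$ be the sets of vertices strictly on its two sides, with
$\ell:=|L|\le|R|$. Thus $1\le\ell\le k-1\le|R|$. We call $\ell$ the
\emph{weight} of the diagonal.

\subsection{The Walls of a Diagonal}\ \\

The diagonal has $\ell$ walls, numbered $1,\dots,\ell$. They are defined by
counting the elements of a face in the four intervals $\{a\},L,\{c\},R$.
Such counts were used by Farber and Galashin~\cite{FG} to relate weak
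separation to the octahedron recurrence.

\begin{defn}
Let $1\le i\le\ell$. A $k$-set $I$ is a \emph{positive witness} for wall
$i$ if
$$
a,c\in I,\qquad |I\cap L|=i-1,\qquad |I\cap R|=k-i-1.
$$
A $k$-set $J$ is a \emph{negative witness} for wall $i$ if
$$
a,c\notin J,\qquad |J\cap L|=i,\qquad |J\cap R|=k-i.
$$
\end{defn}

\begin{observation}\label{o.nest}
Let $I$ be a positive witness for wall $i$ and $J$ a negative witness for
wall $j$. If $I$ and $J$ are weakly separated then $i\ne j$, and
$$
j<i\ \Longrightarrow\ J\cap L\subseteq I\cap L,\qquad\quad
j>i\ \Longrightarrow\ J\cap R\subseteq I\cap R.
$$
\end{observation}

\begin{proof}
Since $a,c\in I\setminus J$, the set $J\setminus I$ cannot meet both $L$
and $R$. Hence one of the two inclusions holds. By comparing sizes, the
first forces $j<i$ and the second forces $j>i$.
\end{proof}

\begin{proposition}\label{p.signs}
Every $(k,2k)$-plabic graph $G$ contains a witness for each wall $i$, and
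all its witnesses for this wall have the same sign $w_i(G)\in\{+,-\}$. A
square move which flips $[a,c]$ changes exactly one of the signs
$w_1,\dots,w_\ell$. Any other square move changes none of them.
\end{proposition}

\begin{proof}
By Observation~\ref{o.nest}, $G$ cannot contain witnesses of both signs for
one wall. We next follow the witnesses through a square move.

A move which flips $[a,c]$ exchanges $Sac$ with $Sbd$, where $b\in L$ and
$d\in R$. These sets are a positive and a negative witness for the same
wall, namely wall $|S\cap L|+1$. The witnesses for the other walls are
unaffected.

Now consider a move which does not flip $[a,c]$. Let it replace $Sxz$ by
$Syu$, with $x,y,z,u$ in cyclic order. We claim that if $Sxz$ is a witness,
then one of the surviving faces $Sxy$, $Syz$, $Szu$, $Sux$ is a witness of
the same sign for the same wall. Complementation preserves square moves and
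exchanges the positive witnesses for wall $i$ with the negative witnesses
for wall $\ell+1-i$. We may therefore assume that $Sxz$ is positive, so
that $y,u\in L\cup R$. It suffices to find an element of $\{x,z\}$ and an
element of $\{y,u\}$ which are both in $L$ or both in $R$, since we can
then exchange the first for the second.

If $x,z\in L\cup R$, then two cyclically consecutive elements among
$x,y,z,u$ are on the same side of $[a,c]$. Otherwise exactly one of $x,z$,
say $x$, belongs to $\{a,c\}$. Going around the polygon from $x$ we meet
$y,z,u$ in this order, so $z$ is on the same side as $y$ or as $u$. This
proves the claim.

Thus square moves preserve the property of having a witness for every wall,
and their effect on the signs is as stated. By Theorem~\ref{t.OPS}, it
remains to find one plabic graph with this property. Let $K_i$ be the
interval consisting of $a$, the $i-1$ nearest vertices of $L$ and the
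$k-i-1$ nearest vertices of $R$. The positive witnesses $K_i\cup\{c\}$
$(1\le i\le\ell)$ are pairwise weakly separated, because the $K_i$ are
intervals of equal size. Hence some plabic graph contains all of them.
\end{proof}

\subsection{Labeled Barriers}\ \\

Extend the sequence of signs by $w_0(G):=-$ and $w_{\ell+1}(G):=+$.

\begin{defn}
For $0\le s\le\ell$, the plabic graph $G$ has a \emph{barrier} in
\emph{position} $s$ if $w_s(G)\ne w_{s+1}(G)$. Its \emph{type} is an
\emph{ascent} if these two signs are $(-,+)$, and a \emph{descent} if they
are $(+,-)$. Let $F\in G$ be any witness for wall $s$ or for wall $s+1$.
The \emph{label} of the barrier is
$$
X:=\begin{cases}
F\cap L, &\text{for an ascent;}\\
F\cap R, &\text{for a descent.}
\end{cases}
$$
\end{defn}

The label has size $s$ for an ascent and $k-s-1$ for a descent. It does not
depend on $F$. For $0<s<\ell$ this follows from Observation~\ref{o.nest},
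since an inclusion between sets of equal size is an equality. A barrier in
position $0$ or $\ell$ is an ascent, with label $\emptyset$ or $L$
respectively.

Denote the set of barriers of $G$ by $B(G)$, and the position and label of
a barrier $\alpha$ by $s_\alpha$ and $X_\alpha$. Since
$w_0\ne w_{\ell+1}$, the number $|B(G)|$ is odd.

\begin{claim}\label{c.nested}
Let $\alpha\in B(G)$ and $\beta\in B(H)$ be of the same type. Then
$|X_\alpha\sd X_\beta|\ge|s_\alpha-s_\beta|$, with equality if $G=H$.
\end{claim}

\begin{proof}
The sizes of the labels differ by $|s_\alpha-s_\beta|$. It thus suffices to
show that they are nested when $G=H$ and $s_\alpha<s_\beta$. This is clear
if $s_\alpha=0$ or $s_\beta=\ell$. Otherwise, apply
Observation~\ref{o.nest} to witnesses for the walls $s_\alpha$ and
$s_\beta+1$, which have opposite signs.
\end{proof}

\begin{claim}\label{c.move}
A square move which does not flip $[a,c]$ preserves all barriers, with
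their types and labels. A square move which changes $w_i$ preserves those
outside positions $i-1$ and $i$. In these two positions it does one of the
following:
\begin{enumerate}
\item It creates two barriers of opposite types.
\item It shifts a barrier from one position to the other, keeping its type
and changing its label by the addition or removal of one element.
\item It removes two barriers of opposite types.
\end{enumerate}
\end{claim}

\begin{proof}
The statements on positions and types follow from
Proposition~\ref{p.signs}. Consider a barrier both of whose signs are
unchanged. If $0<s<\ell$, its label can be read from either of two distinct
faces, and one of them survives the move. If $s\in\{0,\ell\}$, the label is
determined by $s$. Finally, in case (2) the two labels are read from the
exchanged faces $Sac$ and $Sbd$, which are witnesses for wall $i$. These
faces differ in one element of $L$ and in one element of $R$.
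\end{proof}

\begin{observation}\label{o.mirror}
For every $G$,
$$
w_i(G^{\op})=-w_{\ell+1-i}(G)\qquad(0\le i\le\ell+1).
$$
Hence there is a type-preserving bijection $\alpha\mapsto\bar\alpha$ from
$B(G)$ to $B(G^{\op})$ with $s_{\bar\alpha}=\ell-s_\alpha$. The label of
$\bar\alpha$ is $L\setminus X_\alpha$ for an ascent and
$R\setminus X_\alpha$ for a descent.
\end{observation}

\begin{proof}
The complement of a witness for wall $i$ is a witness of the opposite sign
for wall $\ell+1-i$.
\end{proof}

\begin{example}\label{e.hexagon}
Let $k=3$, and let $G$ consist of the six intervals together with $125$,
$134$, $135$ and $356$. For the diagonal $[1,4]$, with $L=\{2,3\}$, the
witnesses $356$ and $134$ give $(w_1,w_2)=(-,+)$. There is one barrier, an
ascent labeled $\{3\}$. The antipode $G^{\op}$ has the same signs, but its
ascent is labeled $\{2\}$. In fact, none of the six walls of the three long
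diagonals separates $G$ from $G^{\op}$.
\end{example}

\section{Farber's Conjecture}

\begin{conjecture}[Farber]\cite[Conjecture 2.10]{GPW}
Let $n=2k$. The diameter of $\Gamma_k(P)$ is $k(k-1)^2/2$. Moreover, for
every $(k,2k)$-plabic graph $G$, the distance between $G$ and $G^{\op}$ in
$\Gamma_{k,2k}$ is $k(k-1)^2/2$.
\end{conjecture}

The lower bound will be proved one diagonal at a time.

\begin{theorem}\label{t.diagonals}
Let $G$ be a $(k,2k)$-plabic graph. Along every path from $G$ to $G^{\op}$
in $\Gamma_{k,2k}$, every diagonal of weight $\ell$ is flipped at least
$\ell$ times.
\end{theorem}

\begin{corollary}\label{c.lower}
For every $(k,2k)$-plabic graph $G$, the distance between $G$ and
$G^{\op}$ is at least $k(k-1)^2/2$.
\end{corollary}

Recall that the \emph{eccentricity} $\ecc(G)$ of a vertex is its maximal
distance from another vertex, and that the \emph{radius} of a graph is the
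minimal eccentricity. By complementation, it is enough to consider
$k\le n/2$.

\begin{theorem}\label{t.radius}
Let $2\le k\le n/2$, and let $P$ be any convex $n$-gon. The flip graph
$\Gamma_{k,n}$ and the graph $\Gamma_k(P)$ of the higher associahedron both
have radius
$$
\binom k2(n-k-1).
$$
The radius is attained at every iterated cone (Definition~\ref{d.cone}).
\end{theorem}

An analogue of the theorem of Adin and Roichman follows.

\begin{corollary}\label{c.exact}
Let $G$ lie on a geodesic in $\Gamma_{k,2k}$ between an iterated cone and
its antipode. Then the distance between $G$ and $G^{\op}$ is exactly
$k(k-1)^2/2$, and along every geodesic between them each diagonal of weight
$\ell$ is flipped exactly $\ell$ times.
\end{corollary}

\begin{remark}
The closest relative of Theorem~\ref{t.diagonals} is the lower bound on the
number of balanced lines of a two-colored point set, due to Pach and
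Pinchasi~\cite{PP}; see also~\cite{SW,ORS}. Roughly speaking, it
corresponds to paths obtained by rotating $h$ to $-h$ in a plane, with $L$
and $R$ as the colors. Theorem~\ref{t.diagonals} allows arbitrary plabic
graphs and arbitrary paths, and its proof does not use these results.
\end{remark}

\section{Proof of Theorem~\ref{t.diagonals}}

Fix a diagonal $[a,c]$ of weight $\ell$, with sides $L$ and $R$ as above.

\subsection{Pairings of Barriers}\ \\

\begin{defn}
A \emph{pairing} of $(G,H)$ is a perfect matching of the disjoint union
$B(G)\sqcup B(H)$ in which every pair $\{\alpha,\beta\}$ is of one of two
kinds.
\begin{itemize}
\item[(i)] An \emph{inner pair} consists of two barriers of opposite types,
both in $B(G)$ or both in $B(H)$. Its cost is $|s_\alpha-s_\beta|$.
\item[(ii)] A \emph{cross pair} consists of two barriers of the same type,
one in $B(G)$ and one in $B(H)$. Its cost is $|X_\alpha\sd X_\beta|$.
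\end{itemize}
The \emph{cost} of a pairing is the sum of the costs of its pairs.
\end{defn}

By Claim~\ref{c.nested}, a pair $\{\alpha,\beta\}$ of either kind costs at
least $|s_\alpha-s_\beta|$.

\begin{lemma}\label{l.path}
If some path from $G$ to $H$ flips $[a,c]$ exactly $m$ times, then $(G,H)$
has a pairing of cost at most $m$.
\end{lemma}

\begin{proof}
We use induction on the length of the path. For the empty path, match each
barrier with its copy. Now take a pairing of $(G,H)$, and let $H'$ be
obtained from $H$ by a square move. If the move does not flip $[a,c]$, the
same pairing serves for $(G,H')$. If it does, we construct a pairing of
$(G,H')$ whose cost is larger by at most one, following the cases of
Claim~\ref{c.move}.

In case (1), match the two new barriers to each other. This is an inner
pair of cost one.

In case (2), let the shifted barrier keep its partner. Its position changes
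by one and its label by one element, so the cost of its pair grows by at
most one.

In case (3), let $\alpha,\beta\in B(H)$ be the removed barriers. They have
opposite types, and $|s_\alpha-s_\beta|=1$. If they are matched to each
other, discard their pair. Otherwise, let $\{\alpha,\alpha'\}$ and
$\{\beta,\beta'\}$ be their pairs, of costs $x$ and $y$, and replace both
by $\{\alpha',\beta'\}$. We check that this is a legal pair of cost at most
$x+y+1$.

If $\alpha'$ and $\beta'$ are both in $B(G)$ or both in $B(H)$, then they
have opposite types, and
$$
|s_{\alpha'}-s_{\beta'}|\le
|s_{\alpha'}-s_\alpha|+1+|s_\beta-s_{\beta'}|\le x+1+y.
$$
Otherwise we may assume that $\alpha'\in B(G)$ and $\beta'\in B(H)$. Then
$\alpha'$, $\alpha$ and $\beta'$ have the same type. Since $\alpha$ and
$\beta'$ are both barriers of $H$, Claim~\ref{c.nested} gives
$$
|X_{\alpha'}\sd X_{\beta'}|\le
|X_{\alpha'}\sd X_\alpha|+|X_\alpha\sd X_{\beta'}|
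=x+|s_\alpha-s_{\beta'}|\le x+1+y.
$$
\end{proof}

\subsection{Pairings of Antipodes}\ \\

In view of Lemma~\ref{l.path}, Theorem~\ref{t.diagonals} follows from the
next lemma.

\begin{lemma}
Every pairing of $(G,G^{\op})$ costs at least $\ell$.
\end{lemma}

\begin{proof}
Place each $\alpha\in B(G)$ at the point $s_\alpha$ of the cycle
$\bbz_{2\ell}$, and place $\bar\alpha\in B(G^{\op})$ at the opposite point
$s_\alpha+\ell$. Two barriers may share a point.

The cost of each pair is at least the distance between its members along
the cycle. Indeed, for an inner pair $\{\alpha,\beta\}$ or
$\{\bar\alpha,\bar\beta\}$, both numbers equal $|s_\alpha-s_\beta|$. For a
cross pair $\{\alpha,\bar\beta\}$ the distance is
$\ell-|s_\alpha-s_\beta|$. Here $\alpha$ and $\beta$ are barriers of $G$ of
the same type, possibly equal. Let $Y=L$ if they are ascents and $Y=R$ if
they are descents. By Observation~\ref{o.mirror} and Claim~\ref{c.nested},
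the cost is
$$
|X_\alpha\sd(Y\setminus X_\beta)|=|Y|-|X_\alpha\sd X_\beta|
=|Y|-|s_\alpha-s_\beta|\ge\ell-|s_\alpha-s_\beta|.
$$

Now consider the $\ell$ ways of cutting the cycle into two halves, namely
$\{i,\dots,i+\ell-1\}$ and its complement, for $1\le i\le\ell$. Two points
at distance $\delta$ are separated by exactly $\delta$ of these cuts. A half
contains exactly one of $\alpha,\bar\alpha$ for each $\alpha\in B(G)$, and
hence an odd number of barriers. So every cut separates some matched pair,
and the distances add up to at least $\ell$.
\end{proof}

\noindent{\bf Proof of Corollary~\ref{c.lower}.}
A $2k$-gon has $2k$ diagonals of each weight $1,\dots,k-2$, and $k$
diagonals of weight $k-1$. The total weight is
\begin{equation}\label{e.total}
2k\binom{k-1}2+k(k-1)=k(k-1)^2.
\end{equation}
Each square move flips two diagonals, so Theorem~\ref{t.diagonals} gives
the result.
\qed

\section{Proof of Theorem~\ref{t.radius}}

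From now on $k\ge2$, and $\Gamma$ stands for either $\Gamma_{k,n}$ or
$\Gamma_k(P)$. For a vertex $p$, let $P-p$ be the polygon formed by the
other vertices of $P$. Let $\Gamma/p$ stand for $\Gamma_{k-1,n-1}$ (on the
ground set $[n]\setminus\{p\}$) or for $\Gamma_{k-1}(P-p)$, respectively.
The distance $d$ is always taken in the graph under discussion.

\subsection{Cones}\ \\

\begin{defn}\label{d.cone}
The \emph{cone} with apex $p$ over a vertex $H$ of $\Gamma/p$ is
$$
p*H:=\{J\cup\{p\}:\ J\in H\}\ \cup\
\{\text{intervals of $P$ of size $k$ avoiding $p$}\}.
$$
An \emph{iterated cone} is obtained from the unique $(1,n-k+1)$-plabic
graph by $k-1$ such operations.
\end{defn}

The collection $p*H$ is weakly separated and has
$(k-1)(n-k)+1+(n-k)=k(n-k)+1$ members, so it is a $(k,n)$-plabic graph. Let
$m_p(G)$ be the number of faces of $G$ which avoid $p$ and are not
intervals. The same count shows that $G$ is a cone with apex $p$, over some
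$(k-1,n-1)$-plabic graph, if and only if $m_p(G)=0$.

There are $(k-1)(n-k-1)$ faces which are not intervals, and each of them
avoids $n-k$ vertices. Hence
\begin{equation}\label{e.mp}
m_p(G)\le(k-1)(n-k-1),\qquad
\sum_{p=1}^n m_p(G)=(k-1)(n-k-1)(n-k).
\end{equation}

\begin{claim}\label{c.high}
Let $h'$ be a height vector on $P-p$ with no four lifted points coplanar,
and extend it to $h$ by a sufficiently large $h_p$. Then
$G_k(h)=p*G_{k-1}(h')$.
\end{claim}

\begin{proof}
Suppose that $I\in G_k(h)$ avoids $p$ and is not an interval. Then there
are crossing diagonals $[a,c]$ and $[b,p]$ with $a,c\in I$ and
$b\notin I$. The lift of $[a,c]$ must pass above the lift of $[b,p]$, which
is impossible for large $h_p$. If $p\in I$, then clearly
$I\setminus\{p\}\in G_{k-1}(h')$. Thus
$G_k(h)\subseteq p*G_{k-1}(h')$, and the two collections have the same
size.
\end{proof}

In particular, a cone over a regular plabic graph is regular. A square move
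in $H$ gives a square move in $p*H$. For both meanings of $\Gamma$, we
conclude:

\begin{observation}\label{o.cone}
If $H$ and $H'$ are vertices of $\Gamma/p$, then $p*H$ and $p*H'$ are
vertices of $\Gamma$, and $d(p*H,p*H')\le d(H,H')$.
\end{observation}

\subsection{Sweeping to a Cone}\ \\

We need some known facts on fine zonotopal tilings of the cyclic zonotope
$Z(n,3)$. This is the Minkowski sum of the segments from $0$ to
$(1,t_i,t_i^2)$, where $t_1<\dots<t_n$. The vertices of a tiling are
labeled by subsets of $[n]$. A \emph{membrane} of a tiling is a subcomplex
which is mapped bijectively onto the planar zonotope $Z(n,2)$ when the last
coordinate is dropped. The boundary of $Z(n,3)$ is the union of two
membranes. The \emph{front} is the one whose vertices are the empty set and
the sets $\{i,i+1,\dots,j\}$.

\begin{theorem}\label{t.tilings}\
\begin{enumerate}
\item \cite{Gal} The $(k,n)$-plabic graphs are exactly the collections of
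$k$-element vertices of fine zonotopal tilings of $Z(n,3)$.
\item \cite{DKK} These tilings correspond bijectively to pairs $(Q,M)$,
where $Q$ is a fine zonotopal tiling of $Z(n-1,3)$ and $M$ is a membrane of
$Q$. The vertices of the tiling corresponding to $(Q,M)$ are the vertices
of $Q$ on or in front of $M$, together with the sets $X\cup\{n\}$ for
vertices $X$ of $Q$ on or behind $M$.
\item \cite{DKK} Every membrane of $Q$ can be moved to the front by steps
of the following form. Take a cube
$\{S\cup Y:\ Y\subseteq\{a,b,c\}\}$ of $Q$, with $a<b<c$, whose three
facets containing $Sac$ lie in the membrane, and replace them by its three
other facets.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l.sweep}
For every vertex $G$ of $\Gamma$ and every $p\in[n]$, there is a vertex $H$
of $\Gamma/p$ such that $d(G,p*H)\le m_p(G)$.
\end{lemma}

\begin{proof}
A square move of the form $Sac\to Sbp$ decreases $m_p$ by one. It thus
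suffices to reach a cone $p*H$ by such moves, within $\Gamma$.

First let $\Gamma=\Gamma_{k,n}$. By cyclic symmetry we may take $p=n$.
Represent $G$ by a pair $(Q,M)$ as in Theorem~\ref{t.tilings}, and move $M$
to the front. In one step the membrane loses the vertex $Sac$ and gains the
vertex $Sb$, while $Sa$, $Sc$, $Sab$ and $Sbc$ stay on it. So the tiling of
$Z(n,3)$ loses the vertex $Sac$ and gains $Sbn$, in the presence of $Sab$,
$Sbc$, $Scn$ and $San$. If $|S|=k-2$, this is a square move of the required
form. Otherwise the $k$-element vertices do not change. When the membrane
is the front, all vertices avoiding $n$ are intervals, and we have reached
a cone.

Now let $\Gamma=\Gamma_k(P)$ and $G=G_k(h)$. After a small perturbation of
$h$, the planes through triples of lifted points other than $p$ meet the
vertical line over $p$ at distinct heights. Increase $h_p$ continuously.
The plabic graph can change only when the lifted point $p$ crosses one of
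these planes. Let the plane pass through $a,b,c$, with $a,b,c,p$ in cyclic
order, and let $S$ be the set of lifted points above it. At this moment the
lifted diagonal $[b,p]$ rises above $[a,c]$. Among the sets which can be
cut off from above by a plane, $Sac$ is replaced by $Sbp$ and nothing else
changes. The sets $Sab$, $Sbc$, $Scp$ and $Sap$ are cut off by small
perturbations of the plane. Again, this is a square move of the required
form if $|S|=k-2$, and no change otherwise. By Claim~\ref{c.high}, the
process ends at a cone over a regular plabic graph.
\end{proof}

\subsection{The Radius}\ \\

\begin{proposition}\label{p.upper}
Every iterated cone $C$ in $\Gamma$ satisfies
$\ecc(C)\le\binom k2(n-k-1)$.
\end{proposition}

\begin{proof}
We use induction on $k$, the statement for $k=1$ being trivial. Write
$C=p*C'$ with $C'$ an iterated cone, and let $G$ be any vertex of $\Gamma$.
By Lemma~\ref{l.sweep}, Observation~\ref{o.cone} and~\eqref{e.mp},
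\begin{align*}
d(G,C)&\le m_p(G)+\ecc(C')\\
&\le(k-1)(n-k-1)+\binom{k-1}2(n-k-1)=\binom k2(n-k-1).\qedhere
\end{align*}
\end{proof}

The following proposition completes the proof of Theorem~\ref{t.radius}.

\begin{proposition}
If $k\le n/2$, then every vertex $G$ of $\Gamma$ satisfies
$\ecc(G)\ge\binom k2(n-k-1)$.
\end{proposition}

\begin{proof}
We use induction on $n-2k$, for all $k$ and all polygons at once. If
$n=2k$, then $G^{\op}$ is a vertex of $\Gamma$, and every path in $\Gamma$
is a path in $\Gamma_{k,2k}$. So Corollary~\ref{c.lower} applies.

If $n>2k$, add a vertex $p$ to the polygon, keeping it convex. Let
$\widetilde\Gamma$ be the graph with parameters $(k+1,n+1)$ for which
$\widetilde\Gamma/p=\Gamma$. By the induction hypothesis, some vertex $F$
of $\widetilde\Gamma$ satisfies
$$
d(p*G,F)\ge\binom{k+1}2(n-k-1).
$$
By Lemma~\ref{l.sweep} and~\eqref{e.mp}, applied to $\widetilde\Gamma$,
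some vertex $H$ of $\Gamma$ satisfies $d(F,p*H)\le k(n-k-1)$. Therefore, by
Observation~\ref{o.cone},
$$
d(G,H)\ge d(p*G,p*H)\ge\left(\binom{k+1}2-k\right)(n-k-1)
=\binom k2(n-k-1).
$$
\end{proof}

\section{Proof of Corollary~\ref{c.exact}}

Let $C$ be an iterated cone, and let $G$ lie on a geodesic from $C$ to
$C^{\op}$. Since complementation is an automorphism of $\Gamma_{k,2k}$,
$$
d(G,G^{\op})\le d(G,C^{\op})+d(C^{\op},G^{\op})
=d(G,C^{\op})+d(C,G)=d(C,C^{\op}).
$$
By Proposition~\ref{p.upper} this is at most $k(k-1)^2/2$, and
Corollary~\ref{c.lower} gives equality. A geodesic from $G$ to $G^{\op}$
therefore contains $k(k-1)^2$ flips of diagonals. By~\eqref{e.total}, all
the inequalities of Theorem~\ref{t.diagonals} are equalities.
\qed

\begin{example}
For the plabic graph $G$ of Example~\ref{e.hexagon}, the moves
\begin{gather*}
356\to145,\qquad 135\to124,\qquad 134\to245,\\
145\to256,\qquad 125\to246,\qquad 245\to346
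\end{gather*}
form a geodesic from $G$ to $G^{\op}$. Each of the six short diagonals is
flipped once, and each of $[1,4]$, $[2,5]$, $[3,6]$ is flipped twice.
\end{example}

\section{The Diameter}\label{s.diameter}

Theorem~\ref{t.radius} determines the diameter up to a factor of two. The
upper bound can be improved by averaging over the apex, as was done for
triangulations by Sleator, Tarjan and Thurston~\cite{STT}.

\begin{theorem}\label{t.diameter}
Let $2\le k\le n/2$, and let $\Gamma$ be $\Gamma_{k,n}$ or $\Gamma_k(P)$.
Then
$$
\binom k2(n-k-1)\ \le\ \diam\Gamma\ \le\
2(n-k)(n-k-1)\sum_{j=2}^k\frac{j-1}{n-k+j}.
$$
\end{theorem}

\begin{proof}
The lower bound is the radius. For the upper bound, let $G$ and $G'$ be
vertices of $\Gamma$. By~\eqref{e.mp}, some $p$ satisfies
$$
m_p(G)+m_p(G')\le 2(n-k)(n-k-1)\frac{k-1}{n}.
$$
By Lemma~\ref{l.sweep} and Observation~\ref{o.cone},
$$
d(G,G')\le m_p(G)+m_p(G')+\diam(\Gamma/p).
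$$
The result follows by induction on $k$, with $n-k$ fixed.
\end{proof}

For $k=2$ the upper bound is $2n-10+12/n$. Its integer part is the exact
diameter for $n>12$, by Pournin's theorem~\cite{Pou}. At the other end,
$n=2k$, we obtain the following.

\begin{corollary}
Let $n=2k\ge4$, and let $\Gamma$ be $\Gamma_{k,2k}$ or $\Gamma_k(P)$. For
every vertex $G$ of $\Gamma$,
$$
\frac{k(k-1)^2}2\ \le\ d(G,G^{\op})\ \le\ \diam\Gamma\ <\
4(1-\ln2)\cdot\frac{k(k-1)^2}2.
$$
\end{corollary}

\begin{proof}
Only the last inequality needs proof. The trapezoid rule for the convex
function $1/x$ on $[k,2k]$ gives
$\sum_{j=1}^k\frac1{k+j}\ge\ln2-\frac1{4k}$. Hence
$$
\sum_{j=2}^k\frac{j-1}{k+j}=k-(k+1)\sum_{j=1}^k\frac1{k+j}
\le(k-1)(1-\ln2)+\Bigl(\frac54+\frac1{4k}-2\ln2\Bigr).
$$
The last bracket is negative for $k\ge2$. Now apply
Theorem~\ref{t.diameter}.
\end{proof}

Here $4(1-\ln2)<1.23$. Whether the distance between antipodes and the
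diameter always equal $k(k-1)^2/2$, as Farber conjectured, remains open.

\begin{thebibliography}{99}

\bibitem{AR}
R. M. Adin and Y. Roichman, \emph{Triangle-free triangulations, hyperplane
arrangements and shifted tableaux}, arXiv:1009.2628.

\bibitem{BW}
A. Balitskiy and J. Wellman, \emph{Flip cycles in plabic graphs}, Selecta
Math. 26 (2020); arXiv:1902.01530.

\bibitem{DKK}
V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, \emph{Cubillages of
cyclic zonotopes}, Russian Math. Surveys 74 (2019).

\bibitem{FG}
M. Farber and P. Galashin, \emph{Weak separation, pure domains and cluster
distance}, Selecta Math. 24 (2018); arXiv:1612.05387.

\bibitem{Gal}
P. Galashin, \emph{Plabic graphs and zonotopal tilings}, Proc. London Math.
Soc. 117 (2018); arXiv:1611.00492.

\bibitem{GPW}
P. Galashin, A. Postnikov and L. Williams, \emph{Higher secondary polytopes
and regular plabic graphs}, Adv. Math. 407 (2022); arXiv:1909.05435.

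\bibitem{OPS}
S. Oh, A. Postnikov and D. E. Speyer, \emph{Weak separation and plabic
graphs}, Proc. London Math. Soc. 110 (2015); arXiv:1109.4434.

\bibitem{ORS}
D. Orden, P. Ramos and G. Salazar, \emph{The number of generalized balanced
lines}, Discrete Comput. Geom. 44 (2010).

\bibitem{PP}
J. Pach and R. Pinchasi, \emph{On the number of balanced lines}, Discrete
Comput. Geom. 25 (2001).

\bibitem{Pos}
A. Postnikov, \emph{Total positivity, Grassmannians, and networks},
arXiv:math/0609764.

\bibitem{Pou}
L. Pournin, \emph{The diameter of associahedra}, Adv. Math. 259 (2014),
13--42.

\bibitem{SW}
M. Sharir and E. Welzl, \emph{Balanced lines, halving triangles, and the
generalized lower bound theorem}, in: Discrete and Computational Geometry,
The Goodman--Pollack Festschrift, Springer, 2003.

\bibitem{STT}
D. D. Sleator, R. E. Tarjan and W. P. Thurston, \emph{Rotation distance,
triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988),
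647--681.

\end{thebibliography}

\end{document}
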